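\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\U}{\mathbf U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\om}{\omega}
\newcommand{\diag}{\operatorname{diag}}

\title{Linear Stability of Elliptic Relative Equilibria of the Restricted Four-body Problem for All Masses and Eccentricities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify by linear stability the elliptic relative equilibria of a massless body attracted by three primaries in a Lagrangian triangle, for all masses and all eccentricities. The non-convex ones are always spectrally unstable. Each convex one is successively stable, elliptic-hyperbolic, stable and hyperbolic along every ray of the mass simplex issuing from the largest mass. The second stable interval is present exactly below a critical eccentricity $e_c<2/5$, and its far end solves an explicit algebraic equation. Stability requires one primary to carry more than $9/10$ of the total mass. The proofs combine $\om$-index theory with a monotonicity property of the Hessian in the masses.
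\end{abstract}

\section{Introduction and main results}

Let three primaries with masses $m_1,m_2,m_3>0$, where $m_1+m_2+m_3=1$, move on an elliptic Lagrangian solution of eccentricity $e\in[0,1)$. Take the true anomaly $t$ as time, and use the rotating and pulsating frame in which the primaries rest at the vertices $q_1,q_2,q_3$ of an equilateral triangle of side $1$. Newton's equation for a fourth body of zero mass at $z\in\R^2$ becomes
\begin{equation}
z''+2Jz'=\frac{\nabla\Omega(z)}{\rho},\qquad
\Omega=\sum_{i=1}^3m_i\Big(\frac{r_i^2}2+\frac1{r_i}\Big),
\end{equation}
where $\rho=1+e\cos t$, $r_i=|z-q_i|$, and $J$ is the rotation by $\pi/2$.

Each critical point $z$ of $\Omega$ is a central configuration and generates an \emph{elliptic relative equilibrium} (ERE). We call it \emph{convex} if the four bodies form a convex quadrilateral. There are $8$, $9$ or $10$ critical points \cite{BL}. Exactly three are convex, one beyond each side of the triangle \cite{Le}.

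Let $a\ge b$ be the eigenvalues of $D=\nabla^2\Omega(z)$, and put
\[
T=a+b,\qquad k=T-3,\qquad \Delta=ab .
\]
In an eigenbasis of $D$ the linearized equation is
\begin{equation}\label{lin}
u''+2Ju'=\rho^{-1}Du,\qquad D=\diag(a,b).
\end{equation}
This is the \emph{essential part} of Liu and Zhou \cite[Theorem 1.1]{LZ}, in whose notation $a,b=1+\alpha\pm3\beta$. Let $M$ be its monodromy matrix over $[0,2\pi]$, and let $\U$ be the unit circle. The ERE is \emph{spectrally stable} if $\sigma(M)\subset\U$, and \emph{linearly stable} if in addition $M$ is semisimple. It is \emph{strongly stable} if all nearby symplectic matrices are linearly stable, and \emph{hyperbolic} if $\sigma(M)\cap\U=\emptyset$. These words always refer to the essential part. The motion of the primaries contributes a separate factor, namely \eqref{lin} with $k=0$.

For $e=0$, the stable masses were found numerically by Sim\'o \cite{Si}; see the review \cite{ZA}. Leandro \cite{Le} treated the symmetric configurations rigorously. For $e>0$, Liu and Zhou \cite{LZ} described the bifurcation diagram in the variables $(\alpha,\beta,e)$. They deduced that the non-convex ERE outside the triangle are unstable. They located the other ERE in the diagram only for $m_1=m_2$, and by numerical computation. Xie, Liu and Zhou \cite{XLZ} and Chu \cite{Chu} later gave stability criteria for general restricted problems, and applied them to other configurations of the primaries.

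Much is now known about \eqref{lin} itself. On the Lagrangian line $k=0$, Hu, Long and Sun \cite{HLS} constructed three transition curves, and Hu, Wu and Zhu \cite{HWZ} separated the two $-1$-degenerate ones. Wang and Zhou \cite{WZ} obtained explicit Krein collision loci, on and off this line, from a Riccati splitting that goes back to Tschauner \cite{Ts}. Hu and Wu proved a general multiplicity theorem \cite{HW1} and completed the Lagrangian diagram, including a unique critical eccentricity \cite{HW2}. For four positive masses they proved that circular stability forces convexity and a dominant mass, and obtained partial results for $e>0$ \cite{HW3}.

In the restricted problem $k>0$, and $(a,b)$ depends on the masses through an implicitly defined critical point. We determine the diagram in the physical variables $(m_1,m_2,m_3,e)$, with no symmetry or smallness assumption.

\begin{theorem}\label{T1}
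For all positive masses and all $e\in[0,1)$, every non-convex ERE is spectrally unstable. More precisely, $M$ has a real eigenvalue greater than $1$ if $b\le0$, and $M$ is hyperbolic if $b>0$. The case $b\ge0$ occurs only strictly inside the incircle of the triangle.
\end{theorem}

For the convex ERE, let $m_h$ be a largest mass, let $\{h,j,l\}=\{1,2,3\}$, and write
\begin{equation}\label{ray}
m_h=1-s,\qquad m_j=\tau s,\qquad m_l=(1-\tau)s,\qquad 0<\tau<1 .
\end{equation}
For fixed $h$ and $\tau$ we call this family a \emph{ray}. On a ray, $s>0$ ranges over the values for which $m_h$ is a largest mass.

\begin{theorem}\label{T2}
Fix one of the three convex ERE and an index $h$. There are continuous functions $0<s_1\le s_2\le s_3<1/8$ of $(\tau,e)\in(0,1)\times[0,1)$ with the following properties.
\begin{enumerate}
\item If $s<s_1$ or $s_2<s<s_3$, then $M$ is strongly stable.
\item If $s_1<s<s_2$, then $M$ has one pair of eigenvalues in $\U\setminus\{\pm1\}$ and one pair in $(-\infty,0)\setminus\{-1\}$.
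\item If $s>s_3$, then $M$ is hyperbolic.
\item If $e>0$ and $s\in\{s_1,s_2,s_3\}$, then $M$ is not semisimple. If $e=0$, then $M$ is linearly stable exactly for $s<s_3$.
\end{enumerate}
\end{theorem}

The next theorem says exactly when these intervals are non-empty. It involves the discriminant of the Riccati splitting (cf.\ \cite{WZ}), which we write as
\begin{equation}\label{K}
K=(1-k)^2-4\Delta+e^2\Big(2+4\eta+\frac{14}3k\eta+\frac83k\eta^2\Big)+\frac{9e^4\big(1+(k+2)\eta\big)^2}{(a-b)^2},
\qquad \eta=\frac{3k}{4\Delta-k^2}.
\end{equation}

\begin{theorem}\label{T3}
On every ray the following hold.
\begin{enumerate}
\item $s_1=s_2$ if and only if $e=0$.
\item There is $e_c(\tau)\in(0,2/5)$ such that $s_2<s_3$ if and only if $e<e_c(\tau)$.
\item For $e<e_c(\tau)$, the number $s_3$ is the smallest zero of $K$ on the ray, and it increases strictly with $e$.
\end{enumerate}
\end{theorem}

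\begin{corollary}\label{C}
For each convex ERE, the set of linearly stable $(m_1,m_2,m_3,e)$ with $e>0$ has exactly six connected components, two for each choice of the largest mass. If $\max m_i\le9/10$, then no ERE is linearly stable, whatever the eccentricity.
\end{corollary}

The constants $1/8$, $2/5$ and $9/10$ are not claimed to be optimal, and we have no closed formula for $s_1$, $s_2$ or $e_c$. No step of the proofs below uses a computer.

Section 2 recalls the index theory and the equations of the configuration. Section 3 proves Theorem \ref{T1}. Section 4 studies \eqref{lin} for $b>0$ and $k\ge0$; the main new fact there is that $\det(M-I)$ is monotone in all three parameters. Section 5 contains the geometric core of the paper: $b$ and $k$ increase along each ray until hyperbolicity is guaranteed. Theorems \ref{T2} and \ref{T3} and Corollary \ref{C} are proved in Section 6.

\section{The $\om$-Indices and the Central Configurations}

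\subsection{Preliminaries on $\om$-indices}

For $\om\in\U$ let $H_\om=\{u\in W^{1,2}([0,2\pi],\C^2): u(2\pi)=\om u(0)\}$. Denote by $i_\om$ and $\nu_\om$ the Morse index and the nullity on $H_\om$ of
\[
\Q(u)=\int_0^{2\pi}\Big(|u'+Ju|^2-|u|^2+\frac{a|u_1|^2+b|u_2|^2}{\rho}\Big)dt .
\]
In $(\om,a,b,e)$, the index $i_\om$ is lower semicontinuous and $i_\om+\nu_\om$ is upper semicontinuous. We use the following known results.
\begin{enumerate}[label=(F\arabic*)]
\item \cite{Lo} The number $i_\om$ is the $\om$-Maslov-type index, and $\nu_\om=\dim\ker(M-\om I)$. The index is constant on arcs of $\U$ free of eigenvalues. Its jump across an eigenvalue is, up to a fixed sign, the Krein signature of that eigenvalue. If all eigenvalues lie in $\U\setminus\{\pm1\}$ and are Krein definite, then $M$ is strongly stable.
\item \cite{HLS} At $(a,b)=(3,0)$ we have $i_1=0$, $i_{-1}=2$ and $\nu_{-1}=0$ for every $e$.
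\item \cite[Theorem 1.8]{LZ}, \cite{Chu} If $b<0$ and $T>2$, then $M$ has a real eigenvalue greater than $1$.
\item \cite[Theorem B]{HW1} If $a>b>0$ and $0<e<1$, then $\nu_\om\le1$ for all $\om\ne1$.
\item \cite[Theorem 1.1]{HW2}, with \cite{HLS}. If $k=0$, $b>0$ and $i_{-1}=2$, then $4\Delta<3/4$.
\end{enumerate}

Let $L=-\partial_t^2-2J\partial_t$, so that $\Q$ is the form of $L+D/\rho$. After the unitary change $\diag(1,-i)$, which commutes with $D$, the operator $L$ acts on the Fourier mode $e^{int}$ by
\[
L_n=\begin{pmatrix}n^2&2n\\2n&n^2\end{pmatrix},\qquad
L_{-n}=\Sigma L_n\Sigma,\quad \Sigma=\diag(1,-1).
\]
We write $\chi_1,\chi_2$ for the values of $\lambda+\lambda^{-1}$ on the two reciprocal pairs of eigenvalues of $M$, and set
\[
\Phi=\det(M-I)=(2-\chi_1)(2-\chi_2).
\]
For $e=0$ the characteristic exponents are the roots of
\begin{equation}\label{circ}
\lambda^4+(1-k)\lambda^2+\Delta=0 .
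\end{equation}

The following comparison is a variant of the scaling argument of \cite{HLS}.

\begin{lemma}\label{comp}
Let $(a_*,b_*)$ be a second pair with $a_*\ge b_*\ge b$ and $k_*\ge\max(k,0)$. If $u\ne0$ and $\Q_*(u)\le0$, then $\Q(u)\le\Q_*(u)$, with strict inequality when $b_*>b$. Hence $i^*_\om\le i_\om$, and $i^*_\om+\nu^*_\om\le i_\om$ when $b_*>b$.
\end{lemma}

\begin{proof}
Put $X_j=\int|u_j|^2/\rho$. Since $\rho''+\rho=1$,
\[
\Q_*(u)=\int\rho^2\big|(e^{Jt}u/\rho)'\big|^2+(a_*-1)X_1+(b_*-1)X_2 .
\]
We have $a_*-1>\max(0,1-b_*)$, so $\Q_*(u)\le0$ forces $X_1<X_2$. Finally, $\Q_*(u)-\Q(u)=(k_*-k)X_1+(b_*-b)(X_2-X_1)$.
\end{proof}

Comparison with $(3,0)$ gives
\begin{equation}\label{per}
i_1=\nu_1=0\qquad\text{whenever } b>0,\ k\ge0 .
\end{equation}

\subsection{The equations of the configuration}

Let $x_1,x_2,x_3$ be the barycentric coordinates of $z$, and put
\[
v_i=z-q_i,\quad \hat v_i=v_i/r_i,\quad y_i=1-r_i^2,\quad w_i=m_ir_i^{-3},\quad
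\delta=-(x_1x_2+x_2x_3+x_3x_1).
\]
The number $\delta\ge-1/3$ is the power of $z$ with respect to the circumcircle, and the incircle is $\delta=-1/4$. Let $\theta_{ij}$ be the angle between $v_i$ and $v_j$. For $\{i,j,l\}=\{1,2,3\}$, elementary geometry gives
\begin{equation}\label{geo}
y_i=x_i-\delta,\quad r_l^2=x_i^2+x_ix_j+x_j^2,\quad
2v_i\cdot v_j=x_l+2\delta,\quad \sin\theta_{ij}=\frac{\sqrt3\,|x_l|}{2r_ir_j}.
\end{equation}

At a critical point, $\sum(w_i-m_i)v_i=0$. Up to a factor, the only linear relation among the $v_i$ is $\sum x_iv_i=0$. Computing the Hessian and its trace, we obtain
\begin{equation}\label{cc}
w_i-m_i=w_i(1-r_i^3)=kx_i,\qquad \sum w_i=1+k,\qquad D=3\sum w_i\hat v_i\hat v_i^T-kI .
\end{equation}
Since $k(1+\delta)=k\sum x_iy_i=\sum w_i(1-r_i^3)y_i>0$, we have $k>0$. Thus $x_i$ and $y_i$ have the same sign. They do not vanish, because $x_i=y_i=0$ only at a primary. The configuration is convex if and only if exactly one $x_i$ is negative.

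\section{Instability of the Non-Convex Configurations}

\begin{lemma}\label{saddle}
If $z$ is non-convex and $\delta\ge-1/4$, then $b<0$.
\end{lemma}

\begin{proof}
Let $x_3$ be the largest coordinate, so that $x_1x_2>0$. Put $\sigma=|x_1+x_2|$ and $\xi=\sqrt{x_1x_2}/\sigma\in(0,1/2]$. Let $g(y)=(1-y)-(1-y)^{5/2}$, so that $g(y_i)=r_i^2(1-r_i^3)$. Evaluating $D$ on a unit vector orthogonal to $v_3$ gives
\begin{equation}\label{test}
1+\frac bk\le\frac{9x_1x_2}{4r_3^2}\Big(\frac{x_2}{g(y_1)}+\frac{x_1}{g(y_2)}\Big)
\le\frac94\,\frac{\xi^2}{1-\xi^2}\,\frac{\sigma}{\min_{i=1,2}|g(y_i)|}.
\end{equation}
We show that the right side is less than $1$.

If $x_1,x_2<0$, then $|g(y_i)|\ge|y_i|\ge\delta=\sigma+(1-\xi^2)\sigma^2\ge\sigma$. The right side is then at most $3/4$.

If $x_1,x_2>0$, then $1-\sigma=x_3\ge\sum x_i^2=1+2\delta\ge1/2$. The condition $-\delta=\sigma-(1-\xi^2)\sigma^2\le1/4$ therefore reads $\zeta:=2(1+\xi)\sigma\le1$. It follows that $-\delta\ge\zeta/4$, and so
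\[
\zeta/4\le y_i\le\sigma+1/4\le3/4\qquad(i=1,2).
\]
The function $g$ is concave, with $g(0)=0$, $g(1/4)>1/4$, $g(13/20)>1/4$ and $g(3/4)=7/32$. If $\xi\ge1/4$, then $\sigma\le2/5$, so $g(y_i)>\zeta/4$. The right side of \eqref{test} is then less than
\[
\frac{9\xi^2}{2(1-\xi)(1+\xi)^2}\le1 .
\]
If $\xi<1/4$, then $g(y_i)\ge7\zeta/32$, and the right side is at most $\frac94\cdot\frac1{15}\cdot\frac{16}7<1$.
\end{proof}

\begin{lemma}\label{inner}
If $\delta<-1/4$, then $k>3$.
\end{lemma}

\begin{proof}
Put $\sigma=-\delta>1/4$. Here all $x_i>0$ and all $r_i<1$. For $0<r<1$ and $y=1-r^2$,
\[
\frac2{3y}-\frac56+\frac y6-\frac{r^3}{1-r^3}=\frac{r^2(3-2r^2-r^3)}{6(1+r)(1+r+r^2)}>0 .
\]
By \eqref{cc}, $1/k=\sum x_ir_i^3/(1-r_i^3)$. Using $x_i=y_i-\sigma$ and $\sum x_iy_i=1-\sigma$, we get
\[
\frac1k\le\frac23\Big(2-\sum\frac{\sigma}{y_i}\Big)-\frac\sigma6 .
\]
Since $x_1x_2x_3\le\sigma^2/3$,
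\[
\sum\frac\sigma{y_i}=\frac{3\sigma^2(1+\sigma)}{x_1x_2x_3+2\sigma^2+\sigma^3}\ge\frac{9(1+\sigma)}{7+3\sigma}\ge\frac{45}{31}.
\]
Hence $1/k\le\frac{34}{93}-\frac1{24}<\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $b<0$ apply (F3). If $b\ge0$, the two lemmas show that $z$ lies strictly inside the incircle and that $k>3$. Integration by parts gives
\[
\Q(u)=\int\Big(|u_1'|^2+\Big(\frac a\rho-4\Big)|u_1|^2+|u_2'+2u_1|^2+\frac b\rho|u_2|^2\Big).
\]
The operator $-\partial_t^2+6/\rho-4$ maps the positive periodic function $\rho^2$ to $2(1-e^2)>0$. So it is positive for every $\om$, and $\Q\ge0$ at $(a,b)=(6,0)$.

If $b>0$, Lemma \ref{comp} now gives $\nu_\om=0$ for all $\om$, so $M$ is hyperbolic. If $b=0$, then $a>6$, and the Hill equation $u_1''=(a/\rho-4)u_1$ has a Floquet solution with a real multiplier greater than $1$. With $u_2=-2\int_{-\infty}^tu_1$, this is a Floquet solution of \eqref{lin}.
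\end{proof}

\section{Study in the Region $b>0$, $k\ge0$}

\subsection{Monotonicity of the periodic determinant}

Write $e=2\mu/(1+\mu^2)$ with $0\le\mu<1$.

\begin{proposition}\label{det}
In the region $a\ge b>0$, $k\ge0$, the function $\Phi$ is positive and non-decreasing in each of $b$ and $k$. Moreover, $(1-e^2)(1+\mu^2)^{-4}\Phi$ is non-decreasing in $e$.
\end{proposition}

\begin{proof}
Let $\Q_N$ be the matrix of $\Q/2\pi$ on the Fourier modes $|n|\le N$. Hill's formula \cite{BT,HOW} states that
\begin{equation}\label{hill}
\Phi=(2\pi)^4\lim_{N\to\infty}(N!)^{-8}\det\Q_N .
\end{equation}
The constant is fixed by the case $e=0$. By \eqref{per}, $\Q_N>0$ and $\Phi\ne0$, so $\Phi>0$.

On the convex set where $\Q_N>0$, the function $\log\det\Q_N$ is concave in $(a,b)$ and increasing in each variable. It is also symmetric, as the substitution $u\mapsto Ju$ shows. If $a_*\ge b_*\ge b$ and $k_*\ge k$, then $(a_*,b_*)$ dominates, coordinate by coordinate, a point of the segment from $(a,b)$ to $(b,a)$. This proves the monotonicity in $b$ and $k$.

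For the dependence on $e$, eliminate the mode $n=0$. Its block is $(1-e^2)^{-1/2}D$, since $L_0=0$. The Schur complement of the $(0,0)$ entry in the Fourier matrix of $1/\rho$ is the inverse of the compression of $\rho$ to the modes $n\ne0$. As $\rho$ is tridiagonal, this compression is the sum of two copies of
\[
(1+\mu^2)^{-1}(1+\mu S^*)(1+\mu S),
\]
where $S$ is the forward shift on the modes $n\ge1$. Let $S_N$ be the truncation of $S$ to $1\le n\le N$, and let $B_N=(1+\mu S_N^*)(1+\mu S_N)$. The factors are triangular, so $\det B_N=1$, and the truncation of the inverse of the displayed operator is $(1+\mu^2)B_N^{-1}$. Therefore
\begin{equation}\label{split}
\det\Q_N=\frac{\Delta}{1-e^2}\,\mathcal D_N^2,\qquad
\mathcal D_N=\det\Big(\bigoplus_{n=1}^NL_n+(1+\mu^2)B_N^{-1}\otimes D\Big).
\end{equation}

The matrix $L_2$ is singular, so we replace it for the moment by $L_2+\epsilon I$. Put $\Lambda_n=D^{1/2}L_n^{-1}D^{1/2}$. Block elimination from $n=N$ downwards gives $\mathcal D_N=\prod_{n=1}^N\det L_n\det G_n$, where
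\[
G_{N+1}=I,\qquad G_n=I+(1+\mu^2)\Lambda_n+\mu^2(I-G_{n+1}^{-1}).
\]
For $n\ge3$ we have $\Lambda_n>0$. By induction, $G_n\ge I$ and $G_n$ is non-decreasing in $\mu$ for these $n$.

Let $\psi=(\sqrt a,-\sqrt b)^T$ and $\phi=(\sqrt b,\sqrt a)^T$. Then $\Lambda_2=\psi\psi^T/2\epsilon+O(1)$ and $\phi^T\Lambda_2\phi\to\Delta/4$ as $\epsilon\to0$. Hence
\[
\det L_2\det G_2\to4(1+\mu^2)\Gamma,\qquad G_2^{-1}\to\phi\phi^T/\Gamma,
\]
where
\[
\Gamma=T+(1+\mu^2)\Delta/4+\mu^2\phi^T(I-G_3^{-1})\phi .
\]
Note that $\Gamma\ge T$ and that $\Gamma$ is non-decreasing in $\mu$. In the limit, $G_1=(1+\mu^2)(I+\Lambda_1)-\mu^2\phi\phi^T/\Gamma$. We also have
\[
\det L_1=-3,\qquad \det(L_1+D)=\Delta+k,\qquad \psi^T(I+\Lambda_1)\psi=-(Tk+2\Delta)/3 .
\]
So the factors $n=1,2$ of $\mathcal D_N$ have the product
\[
4(1+\mu^2)^2\Big[(\Delta+k)\big(\Gamma+\mu^2(\Gamma-T)\big)+\mu^2\Delta(T-2)\Big].
\]
The bracket is positive and non-decreasing in $\mu$. Hence so is $(1+\mu^2)^{-2}\mathcal D_N$, and \eqref{hill} and \eqref{split} finish the proof.
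\end{proof}

\subsection{A hyperbolic region}

The next statement can also be derived from Lemma \ref{comp} and the Lagrangian diagram in \cite{HW2}. We give a direct proof. The two-mode test is of the kind used there.

\begin{proposition}\label{hyp}
If $b\ge1/6$ and $k\ge0$, then $M$ is hyperbolic for every $e\in[0,1)$.
\end{proposition}

\begin{proof}
By (F1), \eqref{per} and Lemma \ref{comp}, it suffices to treat $(a,b)=(17/6,1/6)$.

\emph{Step 1: $\Q>0$ on $H_{-1}$.} There $L$ is invertible and has index $4$. Put $\mathcal J=L^{-1}+\rho D^{-1}$. For every $f\in L^2$, completing squares gives
\[
\Q(u)\ge\big\langle L(u+L^{-1}f),u+L^{-1}f\big\rangle-\langle\mathcal Jf,f\rangle .
\]
Suppose that $\mathcal J<0$ on a four-dimensional space $F$. Then $L$ is negative on $L^{-1}F$, hence positive on its $L$-orthogonal complement. Choosing $f\in F$ so that $u+L^{-1}f$ lies in this complement shows that $\Q(u)>0$ for $u\ne0$.

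To find $F$, restrict $\mathcal J$ to the modes $|n|\le3/2$ and split according to $f_{-n}=\pm\Sigma f_n$. The two parts are congruent to $A(e)$ and $A(-e)$, where
\[
A(e)=\begin{pmatrix}
\frac{22+45e}{255}&\frac{3e}{17}&\frac{16}{15}&0\\[3pt]
\frac{3e}{17}&-\frac{26}{119}&0&\frac{16}{21}\\[3pt]
\frac{16}{15}&0&\frac{86-45e}{15}&3e\\[3pt]
0&\frac{16}{21}&3e&\frac{38}7
\end{pmatrix}.
\]
The matrix $A(0)$ consists of two $2\times2$ blocks with negative determinants, so it has index $2$. Moreover,
\[
1911735\det A(e)=2172016-2542848e-1385748e^2+1632960e^3+535815e^4 .
\]
On $[-1,0]$ this is positive by inspection. On $[0,1]$ it is at least $10^5$ times
\[
21-26e-14e^2+16e^3+5e^4=(1-e)^2(33+26e+5e^2)-14(1-e)+2 ,
\]
which is positive because $33x^2-14x+2>0$ for all real $x$. Thus $A(\pm e)$ both have index $2$, and $F$ exists.

\emph{Step 2.} At $e=0$ the roots of \eqref{circ} are non-real, and their real parts have square $(\sqrt{17}-3)/12>0.09$. So $M$ has a non-real eigenvalue of modulus greater than $6$. This gives $\sqrt\Phi>25/6$ and $\det(M+I)>0$ at $e=0$. By Proposition \ref{det} and Step 1, $\Phi>16$ and $\det(M+I)>0$ for all $e$.

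Suppose $M$ had an eigenvalue on $\U$. Then $\chi_1\in(-2,2)$, say, and the positivity of $\det(M\pm I)$ would give $\chi_2\in(-2,2)$. This would force $\Phi<16$, a contradiction.
\end{proof}

\subsection{The Krein collision surface}

In this subsection we assume
\begin{equation}\label{win}
0<b\le1/6,\qquad 0\le k\le2b/3 .
\end{equation}
Then $k\le1/9$, $\Delta<1/2$, $d:=a-b\ge8/3$ and $0\le\eta<2/11$. The splitting below is that of \cite{Ts,WZ}. We verify it in the form that we need.

\begin{proposition}\label{krein}
If $K<0$, then $M$ is hyperbolic. If $K\ge0$, then $\chi_1$ and $\chi_2$ are real. If $K=0$, then $\chi_1=\chi_2$ and $i_\om=0$ for all $\om$.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\C$, so that $J=i$ and $Du=(Tu+d\bar u)/2$. Put $V=1-\eta e\cos t$, $W=\rho V>0$, and
\[
Y=-\frac{id}4+\frac{d\eta e}6(\sin t+2i\cos t)+i\gamma e^{-2it},\qquad
\gamma=\frac{3e^2}{4d}\big(1+(k+2)\eta\big).
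\]
Then $Y'+2iY=dV/2$. For real $c$, define the real-linear map $S_cu=\big((W'/2+ic)u+Y\bar u\big)/W$. It satisfies
\begin{equation}\label{ric}
S_c'+S_c^2+[J,S_c]+I=\frac D\rho+\frac{C-4c^2}{4W^2}I,
\end{equation}
where $C=2WW''-W'^2+4W^2+4|Y|^2-2TWV$. The function $C$ is constant, because
\begin{align*}
\frac{C'}{2V}&=\rho(W'''+4W')+2d\operatorname{Re}Y-T(2\rho V'+\rho'V)\\
&=e\Big(k-\frac\eta3(4\Delta-k^2)\Big)\sin t+\Big(2d\gamma-\frac32e^2\big(1+(k+2)\eta\big)\Big)\sin2t=0 .
\end{align*}
Taking its mean value and using $d^2\eta=(6k+9)\eta-3k$, we find
\[
C=\frac{d^2}4+4-2T+4\gamma^2+e^2\Big(\frac12+(2T-5)\eta+\Big(\frac12-T+\frac{5d^2}{18}\Big)\eta^2\Big)=\frac K4 .
\]

The real matrix $S_0$ is symmetric. So \eqref{ric} gives, on every $H_\om$,
\[
\Q(u)=\int\Big(|u'+Ju-S_0u|^2-\frac{K}{16W^2}|u|^2\Big).
\]
Thus $\Q>0$ if $K<0$, and $\Q\ge0$ if $K=0$.

If $K\ge0$, take $c=\sqrt K/4$. By \eqref{ric}, the solutions of $u'+Ju=S_cu$ solve \eqref{lin}. They form a real $M$-invariant plane on which $M$ has determinant $\exp\int_0^{2\pi}W'/W=1$. Hence $\chi_1$ and $\chi_2$ are real. For $c=0$ the plane is Lagrangian, so $\chi_1=\chi_2$.
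\end{proof}

\section{The Convex Configurations}

In this section $z$ is convex and $x_1,x_2>0>x_3$, so that $r_1,r_2<1<r_3$. Write
\[
p=x_2,\qquad n=-x_3,\qquad \kappa_i=y_i/x_i>0,\qquad f(r)=\frac{1+r}{1+r+r^2}.
\]
The function $f$ decreases, with $f(0)=1$ and $f(1)=2/3$. From $r_1,r_2<1$ we get $x_1,x_2<2/\sqrt3$ and $n<1$. By \eqref{geo} and \eqref{cc},
\begin{equation}\label{cot}
w_i=\frac{kf(r_i)}{\kappa_i},\qquad \cot\theta_{ij}=\operatorname{sgn}(x_l)\,\frac{3-2\kappa_l}{\sqrt3}.
\end{equation}
The angles $\theta_{13}$ and $\theta_{23}$ are acute, and $\theta_{12}>\pi/3$. Hence all $\kappa_i<2$. Since $\kappa_i=1-\delta/x_i$, one of two cases holds.
\begin{enumerate}[label=(\Alph*)]
\item $\delta\ge0$. Then $\theta_{13},\theta_{23}\in(\frac\pi6,\frac\pi3]$, $\theta_{12}\in(\frac\pi3,\frac{2\pi}3]$ and $w_3\le\frac23k$.
\item $\delta<0$. Then $\theta_{13},\theta_{23}\in(\frac\pi3,\frac\pi2)$, $\theta_{12}\in(\frac{2\pi}3,\frac{5\pi}6)$ and $w_1,w_2<k$. Also $n<\frac13$, as $z$ is inside the circumcircle.
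\end{enumerate}

\subsection{A lower bound for the Hessian}

Evaluating both sides on the pairs $(Jv_i,Jv_j)$ shows that
\begin{equation}\label{iota}
I=\sum\iota_l\hat v_l\hat v_l^T,\qquad
\iota_l=-\frac{4r_l^2\,v_i\cdot v_j}{3x_ix_j},\qquad
|\iota_l|=\frac{|\cos\theta_{ij}|}{\sin\theta_{il}\sin\theta_{jl}} .
\end{equation}
Thus $D=\sum d_l\hat v_l\hat v_l^T$ with $d_l=3w_l-k\iota_l$. Note that $\iota_1,\iota_2>0$, and that $\iota_3>0$ if and only if $\theta_{12}>\pi/2$.

\begin{lemma}\label{hess}
We have $d_l\ge\frac95w_l$ for $l=1,2,3$. Consequently $b\ge\frac32k>0$.
\end{lemma}

\begin{proof}
Substituting $y_l=x_l-\delta$, $r_l^2=1-x_l+\delta$ and $x_ix_j=-\delta-x_l(1-x_l)$ gives
\[
\frac{k\iota_l}{w_l}=\frac23R_l\Big(1+\frac{r_l^2}{1+r_l}\Big),\qquad
R_l=1+\frac{\delta^2(2r_l^2-x_l)}{x_1x_2x_3}.
\]
We must show that $R_l\big(1+r_l^2/(1+r_l)\big)\le9/5$.

For $l=3$ we have $R_3\le1$, and we may assume $\iota_3>0$. Then $z$ lies in the disc with diameter $q_1q_2$. So $r_3<(1+\sqrt3)/2$, and $r_3^2/(1+r_3)<4/5$.

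By symmetry it remains to treat $l=1$. Put $r=r_1$. We have
\[
r^2=p^2-pn+n^2,\qquad \delta=n-p+r^2,\qquad -n<\delta<p .
\]
We claim that $\delta^2/(pn)\le(1+r)/2$.
\begin{itemize}[itemsep=0pt]
\item If $\delta\le0$, then $|\delta|<n$ and $p>n+|\delta|>2|\delta|$.
\item If $\delta>0$ and $n\ge p$, then $n\ge r$, so $2\delta<\delta+p=n+r^2\le(1+r)n$. Also $\delta<p$.
\item If $\delta>0$ and $n<p$, then $p>r$, so $\delta<r^2<rp$ and $\delta-n=r^2-p<0$.
\end{itemize}
The claim follows in each case.

If $R_1\le1$ we are done, since $r<1$. Otherwise the claim and $2/x_1>5/3$ give $R_1\le1+\frac12(1+r)(1-\frac53r^2)$. Using $r^2/(1+r)\le r^2-r^3/2$ and $r^2\le r^3+r/4$, we obtain
\[
R_1\Big(1+\frac{r^2}{1+r}\Big)\le\frac32+\frac r2+\frac23r^2-\frac43r^3\le\frac32+\frac23(r-r^3)<\frac95 .
\]
Finally, $d_l\ge\frac95w_l$ and \eqref{cc} give $D\ge\frac35(D+kI)$, that is, $b\ge\frac32k$.
\end{proof}

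In particular, the convex critical point is non-degenerate, so it depends analytically on the masses. Moreover, \eqref{win} holds as soon as $b\le1/6$.

\subsection{The dominant mass}

We shall use the determinant
\begin{equation}\label{Pi}
\Pi=\det(D+kI)=(b+k)(3+2k-b)=9\sum_{i<j}w_iw_j\sin^2\theta_{ij}=\frac{27}4\sum_{i<j}\frac{m_im_jx_l^2}{(r_ir_j)^5}.
\end{equation}
In case (A), label the primaries so that $w_1\ge w_2$, and put $h=1$. In case (B), put $h=3$. Let $s=1-m_h$.

\begin{lemma}\label{dom}
If $b\le1/6$, then $w_h\ge11/12$, $\kappa_h<1/8$ and $s\le\frac34b\le\frac18$. In case (B), $s\le b/2$.
\end{lemma}

\begin{proof}
Put $\lambda=b+k\le5/18$. Let $Z=w_2+w_3/3$ in case (A), and $Z=w_1+w_2$ in case (B). In both cases
\[
w_h\ge\tfrac12,\qquad w_h\ge1+\tfrac59k-Z,\qquad
w_hZ\le\tfrac4{27}\Pi=\tfrac49\lambda\big(1+k-\tfrac\lambda3\big).
\]
Hence $Z<1/2$. The function $Z(1+\frac59k-Z)$ increases on $[0,1/2]$. At $Z=\lambda/2$ it is at least $\frac4{27}\Pi$, since this inequality is equivalent to $18k+11\lambda\le6$. Therefore $Z\le\lambda/2$. It follows that $w_h\ge1-b/2\ge11/12$ and $\kappa_h\le k/w_h<1/8$.

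By \eqref{cc}, $s=\sum_{i\ne h}w_i-k+kx_h$. In case (B) this gives $s\le Z-k\le b/2$.

In case (A) we have $\delta=(1-\kappa_1)x_1>\frac78x_1$. Also $n\le2x_1$, because $pn=\delta+x_1(1-x_1)\le2x_1$ and $p=1+n-x_1$. Thus $\kappa_3=1+\delta/n>4/3$, so $w_3\le k/2$. Next,
\[
w_2\ge\frac{2k}3\,\frac p{p-\delta}\ge\frac{8k}3\,\frac\delta p\ge\frac83\cdot\frac78\cdot\frac{\sqrt3}2\,kx_1\ge2kx_1 .
\]
Hence $s\le\frac32w_2+w_3-k=\frac32Z+\frac12w_3-k\le\frac34b$.
\end{proof}

So whenever $b\le1/6$, the index $h$ is that of the largest mass, as in \eqref{ray}.

\subsection{Monotonicity along the rays}

\begin{proposition}\label{mono}
On every ray there is $s_*\in(0,1/8]$ with the following properties. On $(0,s_*]$, both $b$ and $k$ increase strictly, starting from the limit $0$. Moreover $b(s_*)=1/6$, and $b>1/6$ for $s>s_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit $s\to0$.} One of the two indices $i\ne h$ has $r_i\ge1/2$. For this index, \eqref{cot} gives $s\ge m_i=kr_i^3f(r_i)/\kappa_i\ge3k/56$. Evaluating $D$ orthogonally to $v_h$ gives $b\le3\sum_{i\ne h}w_i\le3(s+2k)$. So $b,k\to0$.

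By Lemma \ref{dom}, it now suffices to prove that $b$ and $k$ have positive derivatives at every point where $b\le1/6$.

\emph{Step 2: exact derivatives.} Put $\partial=s(1-s)\,d/ds$. Let $\epsilon_h=1$, and $\epsilon_i=0$ for $i\ne h$. Then $\partial\log m_i=m_h-\epsilon_i$. Differentiating $\nabla\Omega=0$ gives $D\,\partial z=-kx_hv_h$. With $\varrho_i=\partial\log r_i$, this reads $\sum d_i\varrho_iv_i=-kx_hv_h$. Hence, for some scalar $P$,
\[
\varrho_i=\frac{kx_i}{d_i}(P-\epsilon_i).
\]
The relation $\sum x_ir_i^2\varrho_i=\sum x_iv_i\cdot\partial z=0$ determines $P$. Using \eqref{geo}, and writing $j,l$ for the indices other than $h$, we get
\[
P=\frac{d_jd_l\sin^2\theta_{jl}}{\Delta},\qquad
\Delta=d_hd_j\sin^2\theta_{hj}+d_hd_l\sin^2\theta_{hl}+d_jd_l\sin^2\theta_{jl}.
\]
Put
\[
c_i=3w_i/d_i=1+k\iota_i/d_i,\qquad \gamma=kx_h/d_h,\qquad E=P\sum x_ic_i-\gamma\iota_h .
\]
Differentiating $kx_i=w_i-m_i$ gives $\partial\log|kx_i|=m_h-c_iP+\epsilon_i(c_h-1)$. Summing with the weights $x_i$, we obtain
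\begin{equation}\label{der}
\partial\log k=m_h-E,\qquad \partial\log|x_i|=E-c_iP+\epsilon_i(c_h-1).
\end{equation}

\emph{Step 3: estimates.} By \eqref{iota} and the angle bounds in (A) and (B), $0<\iota_h\le2$. So $d_h\ge\frac{11}4-\frac29>\frac52$. The same angle bounds give $\sin^2\theta_{hj}\sin^2\theta_{hl}\ge3/16$. By \eqref{cot} and $\kappa_h<1/8$, we have $\sin^2\theta_{jl}<3/10$. Applying the inequality of the means to the first two terms of $\Delta$, we get
\[
0<P\le\frac{\Delta}{4d_h^2}\cdot\frac{\sin^2\theta_{jl}}{\sin^2\theta_{hj}\sin^2\theta_{hl}}<\frac1{30}.
\]
Lemma \ref{hess} gives $0<c_i\le5/3$, and $c_1,c_2,c_h>1$. Hence
\[
0\le\sum x_ic_i\le\tfrac{10}3,\qquad
\varrho_i=\tfrac13c_i(1-r_i^3)P\le\tfrac59P\quad(i\ne h),\qquad
\varrho_h=-\gamma(1-P).
\]
In case (A), $0<\gamma<0.052$ and $E\ge-2\gamma$. In case (B), $-0.015<\gamma<0$, $E\ge0$ and $s\le1/12$. In both cases $E<0.15$, so
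\begin{equation}\label{dk}
0<\partial\log k<1.11 .
\end{equation}

Now consider the three positive terms of the last sum in \eqref{Pi}. By \eqref{der}, the logarithmic derivative of the term containing $m_hm_j$ is
\[
1-2s+2(E-c_lP)-5\varrho_j-5\varrho_h\ \ge\ 1-2s-\tfrac{55}9P+2E+5\gamma(1-P).
\]
This is at least $\frac34-\frac{55}{270}>0.54$ in case (A), and at least $\frac56-\frac{55}{270}-0.075>0.54$ in case (B). The same bound holds for the term containing $m_hm_l$. For the term containing $m_jm_l$, the logarithmic derivative is at least $2m_h+2E-\frac{80}9P>1$. Thus $\partial\Pi\ge0.54\,\Pi$.

Finally, differentiating $\Pi=(b+k)(3+2k-b)$ gives
\[
(a-b)\,\partial b=\partial\Pi-(3+4k+b)\,\partial k .
\]
We have $k\le\frac25(b+k)$. Also $3+4k+b\le\frac65(3+2k-b)$, because $8k+11b\le3$. So $(3+4k+b)k\le0.48\,\Pi$. With \eqref{dk}, this gives
\[
(a-b)\,\partial b\ge(0.54-0.48\cdot1.11)\,\Pi>0 .\qedhere
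\]
\end{proof}

\section{The Bifurcation Diagram in the Masses}

\begin{proof}[Proof of Theorem \ref{T2} and of Theorem \ref{T3}(i)]
Fix a ray and $e$. By \eqref{per}, $i_1=\nu_1=0$ on the whole ray. By Propositions \ref{hyp} and \ref{mono}, $M$ is hyperbolic for $s\ge s_*$, and then every $i_\om$ vanishes by (F1). Lemma \ref{comp} and Proposition \ref{mono} give
\begin{equation}\label{drop}
i_\om(s')+\nu_\om(s')\le i_\om(s)\qquad(0<s<s'\le s_*).
\end{equation}

By (F2), $i_{-1}=2$ and $\nu_{-1}=0$ for small $s$. So there are $0<s_1\le s_2<s_*$ such that $i_{-1}$ equals $2$ for $s<s_1$, equals $1$ for $s_1\le s<s_2$, and equals $0$ for $s\ge s_2$. The nullity $\nu_{-1}$ is positive exactly at $s_1$ and $s_2$, and it equals $2$ exactly when they coincide. By (F4), $s_1<s_2$ for $e>0$. For $e=0$ the modes $n$ and $-n$ are conjugate, so $\nu_{-1}$ is even and $s_1=s_2$. This proves Theorem \ref{T3}(i).

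Let $s_3\in[s_2,s_*)$ be the largest $s$ at which $M$ is not hyperbolic. Then (iii) holds. By \eqref{drop}, some $i_\om$ is positive for each $s<s_3$. By semicontinuity, all $i_\om$ vanish at $s_3$. Thus
\begin{equation}\label{s3}
\text{$s_3$ is the only $s$ at which $M$ is not hyperbolic and all $i_\om$ vanish.}
\end{equation}
These descriptions show that the sets $\{s<s_i\}$ and $\{s>s_i\}$ are open in $(s,\tau,e)$. So the functions $s_i$ are continuous.

We now apply (F1) on the open upper semicircle.
\begin{itemize}[itemsep=1pt]
\item For $s<s_1$, the Krein signatures there add up to $\pm2$. So all eigenvalues lie in $\U\setminus\{\pm1\}$ and are Krein definite.
\item For $s_1<s<s_2$, they add up to $\pm1$. So exactly one pair is elliptic, and the other is real. The real pair is negative because $\Phi>0$.
\item For $s_2<s<s_3$, we have $i_{\pm1}=\nu_{\pm1}=0$, while $i_\om>0$ on an open arc. There is an eigenvalue on each side of a non-degenerate point of this arc. So $M$ has four simple eigenvalues on $\U$.
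\end{itemize}
This proves (i) and (ii).

Let $e>0$. At $s_1$ and $s_2$, the eigenvalue $-1$ has even algebraic multiplicity. If $s_3>s_2$, then at $s_3$ some non-real eigenvalue on $\U$ is multiple, since otherwise $M$ would be strongly stable. In each case (F4) shows that $M$ is not semisimple.

Let $e=0$. On $(0,s_*]$ the quantity $(1-k)^2-4\Delta$ decreases strictly from $1$ to a negative value. By \eqref{circ}, its zero is $s_3$, and for $s<s_3$ there are four distinct imaginary exponents. At $s_3$ each double exponent $\lambda$ has only one eigenvector, because $\lambda^2I+2\lambda J-D\ne0$. This proves (iv).
\end{proof}

On the line $k=0$, Hu and Wu \cite{HW2} obtained the critical eccentricity from the monotonicity of a trace along the collision arc. We follow that plan, with Proposition \ref{det} supplying the monotonicity for $k>0$.

\begin{proof}[Proof of Theorem \ref{T3}(ii) and (iii)]
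We work in the strip $0<s\le s_*$, $0\le e<1$, where \eqref{win} holds. The function $K$ increases strictly with $e$. It is positive at $e=1$, and also for small $s$. At $e=0$ it decreases strictly in $s$. So its zero set $\mathcal Z$ is the graph of a continuous function of $s\in[s_3(0),s_*]$, and in particular $\mathcal Z$ is connected.

On $\mathcal Z$ we have $\chi_1=\chi_2\ne2$, by Proposition \ref{krein} and \eqref{per}. If $e=0$, $4\Delta=(1-k)^2$ and $0\le k\le1/9$, then \eqref{circ} gives
\begin{equation}\label{start}
\chi_1=\chi_2=2\cos\Big(2\pi\sqrt{(1-k)/2}\Big)\in[-1,-\tfrac12).
\end{equation}
By connectedness, $\chi_1=\chi_2=2-\sqrt\Phi$ on all of $\mathcal Z$.

\medskip
\emph{Claim: $s_2(e)<s_3(e)$ if and only if some $(s,e)\in\mathcal Z$ has $\Phi<16$, and in that case $s=s_3(e)$.}

At such a point all eigenvalues lie in $\U\setminus\{\pm1\}$, and all $i_\om$ vanish. By \eqref{s3}, $s=s_3$, and $s_3\ne s_2$ because $-1$ is not an eigenvalue.

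Conversely, let $s_2<s_3$. At $s_3$ all eigenvalues lie in $\U\setminus\{\pm1\}$, so $\Phi<16$. Also $K\ge0$ there, by Proposition \ref{krein}. For $s$ slightly above $s_3$, the eigenvalues are neither real nor on $\U$. Then the $\chi_i$ are not real, and $K<0$. Hence $K=0$ at $s_3$, which proves the claim.

\medskip
Let $\mathcal O=\{e:s_2(e)<s_3(e)\}$. This set is open in $[0,1)$, and it contains $0$ by \eqref{start}. Let $e'\in\mathcal O$, $e<e'$ and $s'=s_3(e')$. Then $K(s',e)<0$, so $K(s,e)=0$ for some $s<s'$. Propositions \ref{det} and \ref{mono} give
\[
\Phi(s,e)\le\Phi(s',e')<16 .
\]
By the claim, $e\in\mathcal O$ and $s_3(e)=s<s_3(e')$. So $\mathcal O=[0,e_c)$, and $s_3$ increases strictly on it. No zero of $K$ precedes $s_3$, because all $i_\om$ vanish at such a zero. This proves (iii).

It remains to bound $e_c$. On $\mathcal Z$ we have $\Delta\ge\Delta_0+e^2/2$, where $\Delta_0=(1-k)^2/4$. For $e=0$, formula \eqref{hill} reads
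\[
\sqrt\Phi=4\pi^2\sqrt\Delta\,(\Delta+k)\prod_{n\ge2}\frac{n^4+(k-1)n^2+\Delta}{n^4}.
\]
By \eqref{start}, this exceeds $5/2$ at $\Delta=\Delta_0$. Since $\Delta_0\le1/4$ and $\Delta_0+k=(1+k)^2/4$, Proposition \ref{det} gives on $\mathcal Z$
\[
\sqrt\Phi\ge\frac52\,\frac{(1+\mu^2)^2}{\sqrt{1-e^2}}\,\sqrt{1+2e^2}\,\Big(1+\frac{2e^2}{(1+k)^2}\Big).
\]
At $e=2/5$ we have $\mu\ge1/5$, and the right side exceeds $2.5\cdot1.08\cdot1.09\cdot1.14\cdot1.25>4$ for all $k\le1/9$. The same then holds for $e$ slightly below $2/5$. By the claim, $e_c<2/5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For each $h$, the stable set with $e>0$ is the union of $\{0<s<s_1\}$ and $\{s_2<s<s_3\}$. These sets are open and disjoint. The first is connected. The second is fibred by intervals over $\{0<e<e_c(\tau)\}$. This base is connected, since $e_c$ is positive and lower semicontinuous. Different values of $h$ give disjoint sets, because $s_3<1/8$. So there are six components.

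By Theorem \ref{T1}, a linearly stable ERE is convex. Suppose first that $s<s_1$. By Lemma \ref{comp}, $i_{-1}=2$ also at $(3-b,b)$. Then (F5) gives $b<1/15$, and Lemma \ref{dom} gives $s<1/20$.

In the remaining stable cases, $s<s_3$ and $e<e_c<2/5$. At $s_3$, formula \eqref{K} and the bounds following \eqref{win} give $0=K<1.52-4\Delta$. Since $4\cdot\frac2{15}\cdot\frac{43}{15}>1.52$, we get $b<2/15$ there. Lemma \ref{dom} then gives $s_3<1/10$.
\end{proof}

\end{document}
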